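\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\mono}{\mathrm{mono}}

\title{Powers of Hamilton cycles of high discrepancy\\ survive random sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

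\begin{document}
\maketitle

\begin{abstract}
Brada\v{c} determined, for every $r\ge 2$, the minimum degree which forces a $2$-edge-colored graph $G$ to contain the $r^{th}$ power of a Hamilton cycle of linear discrepancy. We prove that the same degree condition suffices when each edge of $G$ is retained only with probability $p\ge Cn^{-1/r}$ and the coloring is chosen afterwards. This is optimal up to the constant $C$, since for $p\le n^{-1/r}$ there is typically no $r^{th}$ power of a Hamilton cycle at all. Moreover, sparsification costs an arbitrarily small amount of discrepancy: for any number of colors and any minimum degree ratio above the P\'osa-Seymour bound, the best constant for dense graphs carries over to the random subgraph.
\end{abstract}

\section{Introduction}

In a discrepancy problem the elements of a ground set are colored, and one asks whether some member of a prescribed family of subsets must be far from evenly colored. For graphs, the ground set is the edge set of a host graph and the family consists of the copies of a spanning subgraph. This setting goes back to Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS}. We use the following terminology.

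\begin{defn}
For a subgraph $H$ of an edge-colored graph, $\mono(H)$ is the largest number of edges of $H$ with the same color. If the coloring is a function $f$ with values in $\{-1,1\}$, then $f(H)=\sum_{e\in E(H)}f(e)$ is the \emph{discrepancy} of $H$. In this case $|f(H)|=2\,\mono(H)-e(H)$.
\end{defn}

The minimum degree which forces linear discrepancy was found for Hamilton cycles by Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP}, and for clique tilings by Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT}. The latter result has been extended to other tilings \cite{BCG} and to more colors \cite{CCGL}.

The $r^{th}$ power of a cycle is obtained by joining all pairs of vertices at distance at most $r$ along it. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} showed that, for large $n$, minimum degree $rn/(r+1)$ forces the $r^{th}$ power of a Hamilton cycle, as conjectured by P\'osa and Seymour. Brada\v{c} proved a discrepancy version. Put $\delta_r=\max\{3/4,\,r/(r+1)\}$.

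\begin{theorem}[Brada\v{c} \cite{Bradac}]\label{thm:bradac}
For $r\ge2$ and $\eta>0$ there is $\gamma>0$ with the following property. If $n$ is large and $G$ is an $n$-vertex graph with $\delta(G)\ge(\delta_r+\eta)n$, then for every $f\colon E(G)\to\{-1,1\}$ some $r^{th}$ power of a Hamilton cycle $H\subseteq G$ has $|f(H)|\ge\gamma n$.
\end{theorem}

One can ask how many edges of $G$ such a theorem really needs. Let $G_p$ be obtained from $G$ by keeping each edge independently with probability $p$. We say that an event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$, uniformly over the host graphs in question. The threshold for the $r^{th}$ power of a Hamilton cycle in $G(n,p)=(K_n)_p$ is $n^{-1/r}$. K\"uhn and Osthus \cite{KO} deduced this for $r\ge3$ from a theorem of Riordan \cite{Riordan}, and Kahn, Narayanan and Park \cite{KNP} settled the case $r=2$. The threshold is the same for other dense hosts.

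\begin{theorem}[Kelly, M\"uyesser and Pokrovskiy \cite{KMP}; Joos, Lang and Sanhueza-Matamala \cite{JLS}]\label{thm:robust}
Let $r\ge2$, $\eta>0$ and $p=\omega(n^{-1/r})$. If $G$ has $n$ vertices and $\delta(G)\ge(r/(r+1)+\eta)n$, then whp $G_p$ contains the $r^{th}$ power of a Hamilton cycle.
\end{theorem}

For Hamilton cycles themselves, discrepancy in random graphs is well understood. Gishboliner, Krivelevich and Michaeli \cite{GKM} showed that above the Hamiltonicity threshold, whp every $q$-coloring of $G(n,p)$ has a Hamilton cycle with $(2/(q+1)-o(1))n$ edges of one color, which is as much as $K_n$ guarantees. See \cite{BCL} for further results, and \cite{KM} for perfect matchings in random hypergraphs. We are not aware of a published result of this kind for higher powers. We show that Theorem~\ref{thm:bradac} remains true all the way down to the existence threshold.

\begin{theorem}\label{thm:main}
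For any integer $r\ge2$ and $\eta>0$ there are $\gamma,C>0$ with the following property. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(\delta_r+\eta)n$ and let $p\ge Cn^{-1/r}$. Then whp, for every $f\colon E(G_p)\to\{-1,1\}$, some $r^{th}$ power of a Hamilton cycle $H\subseteq G_p$ satisfies
\[ |f(H)|\ge\gamma n. \]
\end{theorem}

Theorem~\ref{thm:bradac} is the case $p=1$. Note that the coloring may depend on $G_p$.

In fact, $\gamma$ can be taken arbitrarily close to the best constant in the dense problem, and this holds for any number of colors. For $r/(r+1)<\delta\le1$, let $g_{r,q}(\delta)$ be the supremum of all $g$ such that, for all large $n$, every $q$-edge-colored $n$-vertex graph of minimum degree at least $\delta(n-1)$ contains an $r^{th}$ power of a Hamilton cycle $H$ with $\mono(H)\ge gn$.

\begin{theorem}\label{thm:transfer}
For any integers $r,q\ge2$, any $r/(r+1)<\delta\le1$ and any $\alpha>0$ there is $C$ with the following property. Let $G$ be an $n$-vertex graph of minimum degree at least $\delta(n-1)$ and let $p\ge Cn^{-1/r}$. Then whp, for every $q$-coloring of $E(G_p)$, some $r^{th}$ power of a Hamilton cycle $H\subseteq G_p$ satisfies
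\[ \mono(H)\ge\big(g_{r,q}(\delta)-\alpha\big)n. \]
\end{theorem}

This also contains Theorem~\ref{thm:robust}, which our proof does not use. For $\delta=1$ it says that $G(n,p)$ guarantees asymptotically the same discrepancy as $K_n$ once $pn^{1/r}\to\infty$. We do not evaluate $g_{r,q}$, nor do we determine the best constant $C$.

Section~2 collects notation and tools, and Section~3 explains why the results are tight. The proofs are outlined in Section~4. In Section~5 we show how to complete a family of short paths to the power of a Hamilton cycle. In Section~6 we find such a family with many edges of one color and deduce both theorems. Two lemmas on dense graphs are proved in the appendix.

\section{Preliminaries}

Throughout, $r\ge2$ is fixed and all constants may depend on it. Unless stated otherwise, $G$ has $n$ vertices and $n$ is large. Logarithms are natural, $N(S)$ is the common neighborhood of $S$, and $\deg(v,U)=|N(v)\cap U|$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and we ignore rounding where it is harmless. A set of edges is also regarded as a graph without isolated vertices.

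An \emph{$r$-path} is a sequence of distinct vertices in which any two at distance at most $r$ are adjacent. These pairs are its edges. A \emph{segment} is a run of consecutive vertices, and juxtaposition denotes concatenation. We define $r$-cycles in the same way, so the $r^{th}$ power of a Hamilton cycle is a \emph{Hamilton $r$-cycle}.

\begin{defn}
A set $U\subseteq V(G)$ is \emph{$\eta$-good for $v$} if $\deg_G(v,U)\ge(\frac r{r+1}+\eta)|U|$. It is \emph{$\eta$-good} if it is $\eta$-good for every vertex of $G$.
\end{defn}

If $U$ is $\eta$-good and $|U\triangle U'|\le\eta|U|/2$, then $U'$ is $\eta/2$-good and $|U'|\ge|U|/2$. The next lemma is a routine variant of the theorem of \cite{KSS}. A proof is in the appendix.

\begin{lemma}\label{lem:hamconn}
For every $\eta>0$ there is $M$ with the following property. Let $I$ be a set of at least $M$ vertices of $G$, and let $A,B$ be disjoint, possibly empty, $r$-paths in $G-I$ with at most $r$ vertices each. If $I$ is $\eta$-good for every vertex of $A\cup I\cup B$, then $I$ can be ordered so that $AIB$ is an $r$-path.
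\end{lemma}

\subsection{Probabilistic tools}

We use the Chernoff--Hoeffding bounds freely, also for sampling without replacement. A \emph{$p$-random} subset contains each element independently with probability $p$.

\begin{theorem}[Talagrand \cite{Talagrand}]\label{thm:talagrand}
Let $\calB$ be a nonempty family of subsets of a finite set $\Omega$, and put
\[ d(W,\calB)=\sup_{a}\ \min_{W'\in\calB}\ \sum_{e\in W\triangle W'}a_e, \]
where $a$ ranges over the nonnegative vectors with $\sum_e a_e^2\le1$. If $W\subseteq\Omega$ is $p$-random, then $\PP(W\in\calB)\,\PP(d(W,\calB)\ge x)\le e^{-x^2/4}$ for all $x\ge0$.
\end{theorem}

Let $\phi$ be a uniformly random bijection between two finite sets. An event is \emph{atomic} if it prescribes some values of $\phi$. We write $A\sim B$ if the atomic events $A$ and $B$ cannot hold together. The following is the lopsided local lemma \cite{ES} in the setting of Lu and Sz\'ekely \cite{LS}. Its last assertion is the usual by-product of the inductive proof (cf.~\cite{HSS}).

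\begin{lemma}\label{lem:lll}
Let $\calE$ be a family of atomic events. Suppose that numbers $x_B\in[0,1)$ satisfy $\PP(B)\le x_B\prod_{B'\in\calE,\,B'\sim B}(1-x_{B'})$ for all $B\in\calE$. Then with positive probability no event of $\calE$ occurs. Conditioned on this, every atomic event $A$ has probability at most $\PP(A)\prod_{B\in\calE,\,B\sim A}(1-x_B)^{-1}$.
\end{lemma}

\subsection{The Sparse Regularity Lemma}

The \emph{$p$-density} of a pair $(X,Y)$ of disjoint sets is $d_p(X,Y)=e(X,Y)/(p|X||Y|)$. Consider all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. The pair is \emph{$(\eps,p)$-regular} if always $|d_p(X',Y')-d_p(X,Y)|\le\eps$. It is \emph{$(\eps,d,p)$-lower-regular} if always $d_p(X',Y')\ge d-\eps$. We need the multicolored form of the regularity lemma of Kohayakawa and R\"odl.

\begin{lemma}[see \cite{Kohayakawa}]\label{lem:reg}
For all $\eps>0$, $q$ and $\ell_0$ there are $L_0$ and $\nu>0$ with the following property. Let a $q$-edge-colored graph on $n\ge L_0$ vertices satisfy $d_p(X,Y)\le2$ for all disjoint $X,Y$ of size at least $\nu n$. Then its vertex set has a partition $V_0,\dots,V_\ell$ with $\ell_0\le\ell\le L_0$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_\ell|$, in which all but $\eps\ell^2$ pairs $(V_i,V_j)$, $1\le i<j\le\ell$, are $(\eps,p)$-regular in every color.
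\end{lemma}

The sets $V_1,\dots,V_\ell$ are called \emph{clusters}. We also use the two-sided regularity inheritance lemma.

\begin{lemma}[Allen, B\"ottcher, H\`an, Kohayakawa and Person \cite{ABHKP}]\label{lem:inherit}
For all $\eps',d>0$ there are $\eps,K>0$ such that whp $\Gamma=G(n,p)$ has the following property, where $h=K\max\{p^{-2},p^{-1}\log n\}$. If $(X,Y)$ is $(\eps,d,p)$-lower-regular in some $\Gamma'\subseteq\Gamma$ and $|X|,|Y|\ge h$, then for all but at most $h$ vertices $z$ the pair $(X\cap N_\Gamma(z),Y\cap N_\Gamma(z))$ is $(\eps',d,p)$-lower-regular in $\Gamma'$.
\end{lemma}

In our application $h=Kp^{-2}$. Chernoff's inequality and a union bound give the following.

\begin{fact}\label{fact:gnp}
Let $p=Cn^{-1/r}$ for a constant $C>0$. Then whp the following hold in $G(n,p)$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $|N(S)|\le2np^{|S|}$ whenever $|S|\le r-1$.
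\item If $|X|\ge p^{-2}$, then all but $p^{-2}$ vertices $z$ satisfy $p|X|/2\le\deg(z,X)\le2p|X|$.
\item $\sum_{x\in X}\deg(x,Y)\le p|X||Y|+o(pn^2)$ for all sets $X,Y$.
\end{enumerate}
\end{fact}

\section{Lower bound examples}

The expected number of Hamilton $r$-cycles in $G_p$ is at most $n!\,p^{rn}$, which tends to zero when $p\le n^{-1/r}$. So in both theorems the bound on $p$ is optimal up to the constant, for every host graph.

A coloring of $G$ restricts to a coloring of $G_p$, so every dense example is also an example for us. In particular, $g_{r,q}(\delta)$ cannot be replaced by a larger number in Theorem~\ref{thm:transfer}. For the same reason, the following examples from \cite{BCJP,Bradac} show that Theorem~\ref{thm:main} fails for $\eta=0$.

For $r\ge3$, take the balanced complete $(r+1)$-partite graph with parts of even size. Give half of the vertices of each part the sign $1$ and the others the sign $-1$, and label each edge by the sign of its end in the later part. In a Hamilton $r$-cycle every vertex has exactly two neighbors in every other part, so the discrepancy is zero. For $r=2$, take the balanced complete $4$-partite graph and give the label $-1$ exactly to the edges meeting the first part. Then $n$ of the $2n$ edges of any Hamilton $2$-cycle have label $-1$.

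\section{Outline of the proofs of Theorems \ref{thm:main} and \ref{thm:transfer}}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:bradac} and~\ref{thm:transfer}. For the latter, we set aside a small set $R$ of vertices and apply the sparse regularity lemma to the colored graph outside $R$. The reduced graph is dense, so it has a Hamilton $r$-cycle with many edges of one color. By winding around this cycle we cover almost all vertices outside $R$ by $r$-paths of logarithmic length with the same color proportions.

It remains to put these paths into a Hamilton $r$-cycle, using edges of any colors. The paths depend on the coloring, so we must be ready for exponentially many possible leftover sets. A direct union bound cannot work, since a vertex is isolated with probability $e^{-O(pn)}$.

We therefore prove two statements whose failure probabilities scale with a parameter $t$. The first is that a good set of linear size can be partitioned into $t$ $r$-paths, except with probability $\exp(-tn^{\Omega(1)})$. The second allows us to join all but $2t$ members of a family of paths into one, through a good set and at the price of trimming their ends. We split $R$ into a bounded number of good sets and use them one at a time. In each step we join most of the current paths through the next set, and then cover what is left of that set together with the trimmed vertices. The number of paths drops by a power of $n$, and so does the logarithm of the number of cases in the next union bound. After boundedly many steps the cycle can be closed.

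\section{Completing a family of short paths}

This section involves no colors. Its purpose is to prove the following.

\begin{proposition}\label{prop:complete}
For all $\eta,\alpha>0$ there is $\beta>0$ such that for all $c,C_0>0$ there is $C$ with the following property. Every $G$ with $\delta(G)\ge(\frac r{r+1}+\eta)n$ has a set $R$ of at most $\alpha n$ vertices such that the following holds whp for independent copies $\Gamma_0$ of $G_{C_0n^{-1/r}}$ and $\Gamma_1$ of $G_{Cn^{-1/r}}$.

Let $c\log n\le L\le\log n$, and let $\calP$ be any family of disjoint $L$-vertex $r$-paths in $\Gamma_0-R$ covering all but at most $\beta n$ vertices outside $R$. Then $\Gamma_0\cup\Gamma_1$ has a Hamilton $r$-cycle containing all but at most $\alpha n$ of the edges of these paths.
\end{proposition}

\subsection{A large deviation bound}

We first turn a second moment estimate into a very small failure probability. Boosting a weak second moment bound by concentration is an idea which goes back to Frieze \cite{Frieze}.

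\begin{lemma}\label{lem:deviation}
Let $F,F'$ be independent, identically distributed random subsets of a finite set $\Omega$, and suppose that $\EE(2/p)^{|F\cap F'|}\le e^\sigma$, where $\sigma>0$. Let $W\subseteq\Omega$ be $p$-random and let $t>0$. Then with probability at least
\[ 1-8\exp\Big(\sigma-\frac{t^2}{400\sigma}\Big), \]
some possible value of $F$ has fewer than $t$ elements outside $W$.
\end{lemma}

\begin{proof}
Put $m(A)=\PP(F=A)p^{-|A|}$, and let
\[ Z=\sum_{A\subseteq W}m(A),\qquad Y=\sum_{A,A'\subseteq W}m(A)m(A')2^{|A\cap A'|}. \]
Then $\EE Z=1$, $Z^2\le Y$ and $\EE Y=\EE(2/p)^{|F\cap F'|}\le e^\sigma$. The Paley--Zygmund inequality gives $\PP(Z\ge1/2)\ge e^{-\sigma}/4$. Also $\EE(Y-Z^2)\le e^\sigma-1$. By Markov's inequality, with probability at least $e^{-\sigma}/8$ we have both
\begin{equation}\label{eq:ZY}
Z\ge1/2\qquad\text{and}\qquad Y-Z^2\le8e^\sigma(e^\sigma-1).
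\end{equation}
Fix such a $W$. Choose $A,A'\subseteq W$ independently with distribution $m/Z$, and put $a_e=\PP(e\in A)$. By Jensen's and Bernoulli's inequalities,
\[ \sum_ea_e^2=\EE|A\cap A'|\le\log_2(Y/Z^2)\le\log_2\big(1+32(e^{2\sigma}-1)\big)\le\log_2e^{64\sigma}\le100\sigma. \]
Let $\calB$ be the family of sets for which the conclusion fails. We may assume it is nonempty. Every $W'\in\calB$ satisfies $\sum_{e\in W\setminus W'}a_e=\EE|A\setminus W'|\ge t$. Thus \eqref{eq:ZY} implies $d(W,\calB)\ge t/(10\sqrt\sigma)$, and Theorem~\ref{thm:talagrand} completes the proof.
\end{proof}

To check the hypothesis of the lemma we use two simple inequalities. First,
\begin{equation}\label{eq:subsets}
\EE\big[(2/p)^{|F\cap F'|}\,\big|\,F\big]\le\sum_{J\subseteq F}(2/p)^{|J|}\,\PP(J\subseteq F').
\end{equation}
Second, if $\omega$ is a nonnegative function on the nonempty connected subsets of an edge set $F$, then
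\begin{equation}\label{eq:components}
\sum_{J\subseteq F}\ \prod_{J'\text{ a component of }J}\omega(J')\le\exp\Big(\sum_{J'\subseteq F\text{ connected}}\omega(J')\Big).
\end{equation}

\subsection{Random fillings}

\begin{defn}
A \emph{pattern} is a sequence of distinct vertices and blanks in which every maximal run of vertices is an $r$-path of $G$. These runs are the \emph{blocks}, and the maximal runs of blanks are the \emph{gaps}. Let $Q$ be a set of vertices outside the blocks, whose size is the number of blanks. A \emph{filling by $Q$} places $Q$ in the blanks so that the whole sequence becomes an $r$-path of $G$. The edges of this $r$-path which meet $Q$ are \emph{new}. For an edge set $J$, let $u(J)$ be the number of its vertices in $Q$, and let $h(J)$ be the number of its components lying inside $Q$.
\end{defn}

The next lemma is a version, with prescribed blocks, of the spread distributions of \cite{KMP,JLS}. As in those papers, we use a random partition into sets of constant size. The local lemma was used to construct spread distributions by Jain and Pham \cite{JP}.

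\begin{lemma}\label{lem:fill}
For every $\eta>0$ there are $M,K$ with the following property. Consider a pattern whose gaps have length at least $M$, and a set $Q$ as above which is $\eta$-good for every vertex of $Q$ and of the blocks. Then there is a random filling by $Q$ whose set $F$ of new edges satisfies, for every edge set $J$,
\[ \PP(J\subseteq F)\le|Q|^{h(J)}\big(K/|Q|\big)^{u(J)}. \]
\end{lemma}

\begin{proof}
Let $M$ be large. Cut the gaps into intervals of length between $M$ and $2M$, called cells. For a cell $I$, let $I^*$ be its union with the preceding cell, if there is one. Let $\phi$ be a uniformly random bijection from the blanks to $Q$. Call $I$ \emph{bad} if $\phi(I)$ fails to be $\eta/2$-good for some vertex of $\phi(I^*)$, or for some block vertex within distance $r$ of $I$. Even conditioned on any one value of $\phi$, Hoeffding's inequality shows that $I$ is bad with probability at most
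\[ \pi:=(4M+2r)e^{-\eta^2M/10}\le1/(100M). \]

Split the event that $I$ is bad into atomic events prescribing $\phi$ on $I^*$, and let $\calE$ consist of these events for all $I$. Each blank lies in at most two sets $I^*$. Hence the events of $\calE$ involving a given blank have total probability at most $2\pi$. Conditioning on the position of a vertex gives the same bound for the events involving that vertex. Put $x_B=2\PP(B)$. For every atomic event $A$ prescribing $s$ values,
\[ \prod_{B\in\calE,\,B\sim A}(1-x_B)\ge e^{-16\pi s}, \]
which exceeds $1/2$ when $s\le4M$. So Lemma~\ref{lem:lll} applies. Conditioned on no cell being bad, any $s$ prescribed values are taken with probability at most $e^{16\pi s}(e/|Q|)^s\le(2e/|Q|)^s$.

Now go through the cells from left to right and reorder each by Lemma~\ref{lem:hamconn}. Here $A$ consists of the last $r$ vertices before the cell, and $B$ of the first $r$ vertices of the block directly after it; we take fewer vertices if there are not that many. The result is a filling. Since vertices move only within cells, any $s$ given vertices of $Q$ occupy given positions with probability at most $(4eM/|Q|)^s$.

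The positions of the block vertices are fixed. Exploring each component of $J$, from a block vertex when it has one, we see that at most $|Q|^{h(J)}(2r)^{u(J)}$ placements of $V(J)\cap Q$ are consistent with $J\subseteq F$. So $K=8erM$ works.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $K,\zeta,\theta>0$, let $C$ be sufficiently large and let $p=Cn^{-1/r}$. Let $F$ be the set of new edges of a filling by $Q$ of a pattern whose gaps have length at least $\zeta\log n$. Put
\[ w(J)=(K/n)^{u(J)}(2/p)^{|J|}. \]
For every vertex $v$, the sum of $w(J)$ over the connected $J\subseteq F$ containing $v$ is at most
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\theta n^{-3/2}$, if we only sum over those $J$ which lie inside $Q$;
\item $\theta n^{-1/2}$, if $v$ forms a block on its own;
\item $\theta$, if $v$ lies in any block.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=(K/n)(2/p)^r=K(2/C)^r$ and note that $2/p\le2n^{1/2}/C$. If $u(J)=u$ then $|J|\le2ru$. As $F$ has maximum degree at most $2r$, there are at most $D^u$ connected $J$ containing $v$ with $u(J)=u$, where $D=D(r)$.

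Any $k\ge2$ vertices of an $r$-path span at most $1+r(k-2)$ of its edges. Hence $w(J)\le(K/n)^2(2/p)y^{u-2}$ if $J$ lies inside $Q$, and $w(J)\le(K/n)(2/p)y^{u-1}$ if $J$ has exactly one vertex outside $Q$.

Suppose that $J$ meets exactly one block. Charge an edge to its right end if that end lies to the right of the block, and to its left end otherwise. Only vertices of $Q$ are charged, each at most $r$ times. So $w(J)\le y^u$.

Finally, suppose that $J$ meets $b\ge2$ blocks. Then it crosses at least $b-1$ gaps, and in these it uses one of every $r$ consecutive positions. So $u\ge b\zeta\log n/(3r)$. Each block contains at most $2r$ vertices of $J$, whence $|J|\le r(u+2rb)$ and
\[ w(J)\le y^un^{2rb}\le\big(ye^{6r^2/\zeta}\big)^u. \]
Since $u\ge\zeta\log n/(2r)$, such $J$ contribute at most $1/n$ in total when $C$ is large. Summing the geometric series in the other cases proves the lemma.
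\end{proof}

\subsection{Covering and linking}

For the rest of this section put
\[ \kappa=\frac1{64r},\qquad k=56r,\qquad \lambda=\lceil n^{1/10}\rceil,\qquad t_j=\lceil n^{7/8-j\kappa}\rceil\quad(0\le j\le k). \]
Then $t_k=1$ and $2t_j\le t_{j-1}\le2n^\kappa t_j$.

\begin{lemma}\label{lem:cover}
For all $\eta,\eps>0$ there is $C$ such that the following holds for $p=Cn^{-1/r}$ and every $\eta$-good set $U$ of size at least $\eps n$.
\begin{enumerate}[label=(\roman*)]
\item For $0\le j\le k$, the set $U$ can be partitioned into at most $t_j$ $r$-paths of $G_p$, except with probability at most $\exp(-t_jn^{3\kappa})$. For $j=0$ the failure probability is at most $\exp(-n^{9/8})$.
\item Let $S,S'$ be disjoint $r$-paths in $G-U$ with at least $2\lambda$ vertices each. Except with probability at most $\exp(-n^{3\kappa})$, the graph $G_p\cup S\cup S'$ has an $r$-path with vertex set $U\cup S\cup S'$ which begins with the first $\lambda$ vertices of $S$ and ends with the last $\lambda$ vertices of $S'$.
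\end{enumerate}
\end{lemma}

\begin{proof}
An $r$-path of $G$ with fewer than $t$ edges outside $G_p$ can be cut into at most $t$ $r$-paths of $G_p$. For $j=0$, apply Lemma~\ref{lem:fill} with $Q=U$ to the pattern consisting of one gap. By \eqref{eq:subsets}, \eqref{eq:components} and Lemma~\ref{lem:weights}(i), we may use Lemma~\ref{lem:deviation} with $\sigma=n\cdot n\cdot n^{-3/2}=n^{1/2}$ and $t=t_0$. The failure probability is at most $8\exp(n^{1/2}-n^{5/4}/400)\le\exp(-n^{9/8})$, which gives both bounds.

We continue by induction on $j$, for all $\eta$ and $\eps$ at once. The induction step also proves (ii): for (ii) take $j=k$, and for (i) let $S,S'$ be empty. We expose the random edges in two independent rounds.

\medskip\noindent\emph{The first round.}
Put $t=t_{j-1}$ and $N=6\lambda t\lceil\log n\rceil=o(n)$. For each $N$-set $Q\subseteq U$, the set $U\setminus Q$ is $\eta/2$-good and has size at least $\eps n/2$. By induction and Markov's inequality, except with probability $4\exp(-tn^{3\kappa})$, for at least three quarters of the sets $Q$ the first round partitions $U\setminus Q$ into at most $t$ $r$-paths. Fix such an outcome. By Hoeffding's inequality almost all $N$-sets $Q\subseteq U$ are $\eta/2$-good. So the family $\calQ$ of sets with both properties contains at least half of all $N$-subsets of $U$. Fix a partition for each $Q\in\calQ$.

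\medskip\noindent\emph{A random $r$-path.}
Choose $Q\in\calQ$ uniformly. Break each path of its partition with fewer than $3\lambda$ vertices into single vertices. From each end of every other path, from the end of $S$ and from the beginning of $S'$, detach a random number of vertices, chosen independently and uniformly from $\{0,\dots,\lambda-1\}$. The detached vertices also become single vertices. We call the shortened paths \emph{long blocks}.

There are at most $5\lambda t$ single vertices and long blocks. Make them the blocks of a pattern which begins with what remains of $S$ and ends with what remains of $S'$. If $S,S'$ are empty, let the pattern end with a gap. Choose the gaps to have length at least $\log n$ each and $N$ in total. Fill the pattern by $Q$ using Lemma~\ref{lem:fill}, and let $F$ be the set of new edges. All other edges of the resulting $r$-path come from the first round or from $S\cup S'$. So it suffices that the second round contains all but fewer than $t_j$ edges of some possible $F$.

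\medskip\noindent\emph{The second round.}
From now on $p$ is the edge probability in the second round. Give each vertex one of three types, according to whether it lies in $Q$, is single, or lies in a long block. For an edge set $J$ and an assignment $\tau$ of types to $V(J)$, let $\pi(J,\tau)$ be the probability that $J\subseteq F$ and the types agree with $\tau$. Suppose that, according to $\tau$, the graph $J$ has $u$ vertices in $Q$, $h$ components inside $Q$ and $a$ vertices in long blocks. We claim that, for a constant $K=K(\eta,\eps)$,
\begin{equation}\label{eq:pi}
\pi(J,\tau)\le(K/n)^u\,N^h\,(r/\lambda)^{a/r}.
\end{equation}
We may assume $u\ge1$, as every new edge meets $Q$. The $u$ given vertices lie in $Q$ with probability at most $2(N/|U|)^u$. Given $Q$, a vertex of a long block can meet $F$ only if it is among the $r$ outermost vertices at a shortened end. For each vertex this can happen at only one end, and it restricts the corresponding random number to at most $r$ values. At most $r$ vertices can be served by the same end. This gives the factor $(r/\lambda)^{a/r}$. Lemma~\ref{lem:fill} now yields \eqref{eq:pi}.

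Let $F'$ be an independent copy of $F$. By \eqref{eq:subsets} and the Cauchy--Schwarz inequality,
\begin{align*}
\EE(2/p)^{|F\cap F'|}&\le\sum_J(2/p)^{|J|}\,\PP(J\subseteq F)^2\le\sum_{J,\tau}3^{|V(J)|}(2/p)^{|J|}\pi(J,\tau)^2\\
&=\EE\sum_{J\subseteq F}3^{|V(J)|}(2/p)^{|J|}\pi(J,\tau_F),
\end{align*}
where $\tau_F$ records the types in the outcome which produced $F$. As $|V(J)|\le(2r+1)u(J)$, the power of $3$ can be absorbed by enlarging $K$. By \eqref{eq:pi}, each summand is then at most a product over the components $J'$ of $J$. With $w$ as in Lemma~\ref{lem:weights}, the factor of $J'$ is $Nw(J')$ if $J'$ lies inside $Q$, it is $w(J')$ if $J'$ contains one of the single vertices, and it is $(r/\lambda)^{1/r}w(J')$ otherwise.

There are at most $N$ single vertices, and at most $2r(t+2)$ vertices of long blocks meet $F$. By \eqref{eq:components} and Lemma~\ref{lem:weights},
\[ \log\EE(2/p)^{|F\cap F'|}\le N^2n^{-3/2}+Nn^{-1/2}+2r(t+2)(r/\lambda)^{1/r}=O\big(tn^{-1/(10r)}\big)\le t_jn^{-4\kappa}. \]
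We apply Lemma~\ref{lem:deviation} with $\sigma=t_jn^{-4\kappa}$. The total failure probability in the two rounds is at most
\[ 4\exp(-t_{j-1}n^{3\kappa})+8\exp\big(t_jn^{-4\kappa}-t_jn^{4\kappa}/400\big)\le\exp(-t_jn^{3\kappa}).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:link}
For all $\eta,\eps,\zeta,D>0$ there is $C$ with the following property. Let $R$ be an $\eta$-good set of size at least $\eps n$, and let $\Gamma\subseteq G$ be a fixed graph with at most $n^{r+2}D^\mu$ $r$-paths on $\mu$ vertices, for every $\mu\ge r$. Put $\ell=\lceil\zeta\log n\rceil$ and $p=Cn^{-1/r}$. Then whp the following holds for all $s\ge1$ and $\mu\ge\zeta\log n$.

Let $P_1,P_1',\dots,P_s,P_s'$ be disjoint $\mu$-vertex $r$-paths in $\Gamma-R$, and let $X\subseteq R$ satisfy
\begin{equation}\label{eq:X}
|X|\le\eta|R|/2\qquad\text{and}\qquad\min\{n,|X|\log n\}\le s\mu/\zeta.
\end{equation}
Then $\Gamma\cup G_p$ has an $r$-path $AQB$, where $A$ and $B$ are $r$-vertex segments of some $P_i$ and $P_i'$, respectively, and $Q$ consists of $\ell$ vertices of $R\setminus X$.
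\end{lemma}

\begin{proof}
For given $s$ and $\mu$ there are at most $e^{K_0s\mu}$ choices of the paths and of $X$, where $K_0=K_0(\zeta,D)$. So it suffices to bound the failure probability for one choice by $e^{-(K_0+1)s\mu}$.

Cut the paths to obtain $m=s\lfloor\mu/r\rfloor$ pairs $(A,B)$ of the required kind, with all $2m$ segments disjoint. Choose one pair uniformly at random. By Hoeffding's inequality, at least half of the $\ell$-sets $Q\subseteq R\setminus X$ are $\eta/4$-good for every vertex of $A\cup Q\cup B$. Choose one of these uniformly, and use Lemma~\ref{lem:fill} to fill a gap between $A$ and $B$ by $Q$. Let $F$ be the set of new edges and let $F'$ be an independent copy.

Fix $F$ and $J\subseteq F$. Whichever pair is chosen for $F'$, the probability that $J\subseteq F'$ is at most $\ell^{h(J)}(K/n)^{u(J)}$, where $K=K(\eta,\eps)$. If $J$ meets $A\cup B$, then $F'$ must also use the same pair as $F$, which has probability $1/m$. Apply \eqref{eq:components} separately to the components inside $Q$ and to the others. By \eqref{eq:subsets} and Lemma~\ref{lem:weights}, for any fixed $0<\theta\le1/(2r)$ and large $C$,
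\[ \EE(2/p)^{|F\cap F'|}\le\exp\big(\ell^2\theta n^{-3/2}\big)\Big(1+\frac{e^{2r\theta}-1}m\Big)\le e^{5r\theta/m}. \]
Lemma~\ref{lem:deviation} with $t=1$ bounds the failure probability by $8\exp(5r\theta-m/(2000r\theta))$. Since $m\ge s\mu/(2r)$, this suffices when $\theta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
We may assume $\alpha\le1/2$. Put $\eps=\alpha/(k+1)$, $\beta=\eta\eps/100$, $\zeta=\min\{\beta c,\beta^2\}/2$ and $\ell=\lceil\zeta\log n\rceil$. A random choice gives disjoint sets $R_0,\dots,R_k$ of size $\eps n$ such that they, and the complement of their union $R$, are all $\eta/2$-good. Any set differing from some $R_j$ in at most $25\beta n$ vertices is $\eta/4$-good and has size at least $\eps n/2$.

\medskip\noindent\emph{Exposing the edges.}
After $\Gamma_0$ we expose $2k+3$ independent random subgraphs of $G$. Each has edge probability $C'n^{-1/r}$, where $C'$ is large in terms of all earlier constants. For large $C$ we may regard their union as a subgraph of $\Gamma_1$. By Markov's inequality, whp the graph exposed before any given round satisfies the hypothesis on $\Gamma$ in Lemma~\ref{lem:link}, with $D$ depending only on the earlier rounds.

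In the first round we apply Lemma~\ref{lem:cover}(i) with $j=0$ to $V(G)\setminus R$. Some path in the partition has at least $6\lambda$ vertices, so we can fix disjoint $r$-paths $S,S'$ outside $R$ with $3\lambda$ vertices each.

Then, for $j=0,\dots,k$, we expose a \emph{linking round} followed by a \emph{covering round}. Whp the linking round satisfies Lemma~\ref{lem:link} for $R_j$ and the graph exposed before it. At most $(n+1)^x$ sets differ from $R_j$ in at most $x$ vertices, and there are $2^n$ sets in total. So by Lemma~\ref{lem:cover} and a union bound, whp the covering rounds have the following properties.
\begin{enumerate}[label=C\arabic*),noitemsep]
\item For $j=0$, every $U$ with $|U\triangle R_0|\le25\beta n$ has a partition into at most $t_0$ $r$-paths.
\item For $0<j<k$, every $U$ with $|U\triangle R_j|\le t_jn^{5\kappa/2}$ has a partition into at most $t_j$ $r$-paths.
\item For $j=k$, the path in Lemma~\ref{lem:cover}(ii) exists for every $U$ with $|U\triangle R_k|\le n^{5\kappa/2}$ and all segments of $S$ and $S'$ which avoid $U$ and have at least $2\lambda$ vertices.
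\end{enumerate}
Fix such an outcome. The rest of the proof is deterministic and applies to every $\calP$.

\medskip\noindent\emph{Chains.}
Suppose that we are given $s$, $\mu\ge\zeta\log n$ and $m$ disjoint $r$-paths outside $R_j$, each with at least $2\mu$ vertices, which were exposed before the $j$th linking round. A \emph{link} from $P$ to $P'$ is a sequence $Q$ of $\ell$ vertices of $R_j$ such that $AQB$ is an $r$-path after that round, for some $r$-vertex segments $A$ among the last $\mu$ vertices of $P$ and $B$ among the first $\mu$ vertices of $P'$. A sequence of paths joined by disjoint links becomes one $r$-path after at most $\mu$ vertices are trimmed at each linked end. We call it a \emph{chain}.

If \eqref{eq:X} holds for all $X\subseteq R_j$ with $|X|\le m\ell$, then some chain uses all but at most $2s$ of the paths. To see this, run a depth-first search, as in \cite{BKS}. Keep a stack of paths and the set $X$ of all vertices used in links so far. If the top path has a link avoiding $X$ to an unvisited path, push that path and add the link to $X$. Otherwise remove the top path and call it finished. If the stack is empty, push any unvisited path. At some moment there are equally many finished and unvisited paths. Since $X$ only grows, no link avoiding $X$ leads from a finished path to an unvisited one. By Lemma~\ref{lem:link} there are fewer than $s$ of each, and the stack is the desired chain.

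\medskip\noindent\emph{Step $0$.}
Discard the at most $6\lambda$ paths of $\calP$ which meet $S\cup S'$. From the others form a chain through $R_0$, with $\mu=\beta L$ and $s=\beta n/L$. This is allowed because $(n/L)\ell\le\beta n$ and $n\le s\mu/\zeta$. Let $U$ consist of the vertices outside the chain and outside $R_1\cup\dots\cup R_k\cup S\cup S'$. Then $|R_0\setminus U|\le\beta n$ and
\[ |U\setminus R_0|\le\beta n+6\lambda L+2sL+2\mu n/L\le6\beta n. \]
Partition $U$ by C1). This establishes the case $j=1$ of the following statement.
\begin{itemize}
\item[$(*_j)$] The vertices outside $R_j\cup\dots\cup R_k\cup S\cup S'$ are partitioned into at most $4t_{j-1}$ $r$-paths, all exposed before the $j$th linking round.
\end{itemize}

\noindent\emph{Step $j$, for $0<j<k$.}
From now on let $\mu=\lceil n^\kappa\log^3n\rceil$. Discard the paths in $(*_j)$ with fewer than $2\mu$ vertices. From the others form a chain through $R_j$ with $s=t_j$. This is allowed because $4t_{j-1}\ell\log n=o(t_j\mu)$ and $t_j\mu=o(n)$. Let $U$ consist of the vertices of $R_j$ outside the chain, the vertices of the discarded paths and the trimmed vertices. Then
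\[ |U\triangle R_j|\le4t_{j-1}(\ell+2\mu)=o(t_jn^{5\kappa/2}). \]
Partition $U$ by C2). Together with the chain and the paths which it missed, we have at most $t_j+1+2t_j\le4t_j$ paths. This gives $(*_{j+1})$.

\medskip\noindent\emph{Step $k$.}
Again discard the paths with fewer than $2\mu$ vertices. Since $t_k=1$, Lemma~\ref{lem:link} now applies with $s=1$. So we can choose links one after another to form a chain which starts with $S'$, uses all remaining paths and ends with $S$. It has the form $S_1'YS_1$, where $S_1'$ and $S_1$ are segments of $S'$ and $S$ with at least $3\lambda-\mu\ge2\lambda$ vertices. As before, the set $U$ of vertices outside the chain satisfies $|U\triangle R_k|\le n^{5\kappa/2}$. By C3) there is an $r$-path $Z$ on $U\cup S_1\cup S_1'$ which begins with the first $\lambda$ vertices of $S_1$ and ends with the last $\lambda$ vertices of $S_1'$. The cyclic sequence $ZY$ is a Hamilton $r$-cycle.

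An edge of a path of $\calP$ survives in this cycle unless one of its ends lies in $S\cup S'$ or was put into one of the sets $U$. There are at most $6\beta n+o(n)$ such vertices on these paths, so at most $14r\beta n\le\alpha n$ edges are lost.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:transfer}}

We need two more lemmas. The first says that a slight loss in the minimum degree is harmless. It is proved in the appendix.

\begin{lemma}\label{lem:continuity}
For all $q\ge2$, $r/(r+1)<\delta\le1$ and $\alpha>0$ there is $\xi>0$ such that, for large $n$, every $q$-edge-colored $G$ with $\delta(G)\ge(\delta-\xi)n$ has a Hamilton $r$-cycle $H$ with $\mono(H)\ge(g_{r,q}(\delta)-\alpha)n$.
\end{lemma}

The second finds a path which winds around an $r$-cycle of clusters. We prove it at the end of this section. Indices of clusters are taken modulo $\ell$, and two distinct indices are \emph{close} if their cyclic distance is at most $r$.

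\begin{lemma}\label{lem:wind}
For every $d\in(0,1)$ there is $\eps_0>0$ such that for every $\nu>0$ there are $C_0$ and $c\in(0,1)$ for which $\Gamma=G(n,p)$, $p=C_0n^{-1/r}$, whp has the following property. Let $V_1,\dots,V_\ell$, where $\ell>2r$, be disjoint sets of the same size $m\ge\nu n$. Suppose that $\Gamma'\subseteq\Gamma$ and that $(V_i,V_j)$ is $(\eps_0,d,p)$-lower-regular in $\Gamma'$ for all close $i,j$. Then $\Gamma'$ has an $r$-path $v_1\dots v_L$ with $L=\lfloor c\log n\rfloor$ and $v_i\in V_i$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Write $g=g_{r,q}(\delta)$, so that $r/q\le g\le r$, and assume $\alpha<g$. Let $\xi$ be given by Lemma~\ref{lem:continuity} for $\alpha/2$. Choose
\[ 1/C\ll c\ll1/C_0\ll\nu\ll1/L_0\ll1/\ell_0,\eps\ll\beta,d\ll\alpha'\ll\xi,\ \alpha,\ 1/q,\ \delta-\tfrac r{r+1}. \]
Here $L_0$ comes from Lemma~\ref{lem:reg}, and $C_0,c$ come from Lemma~\ref{lem:wind}, whose constant $\eps_0$ is at least $2\eps/\beta$. Apply Proposition~\ref{prop:complete} with $\alpha'$ and $c/2$ to obtain $R$. After enlarging the constant in the theorem, we may assume that $G_p\supseteq\Gamma_0\cup\Gamma_1$. We may also write $\Gamma_0=G\cap\Gamma$, where $\Gamma=G(n,p_0)$ and $p_0=C_0n^{-1/r}$.

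Whp the conclusion of Proposition~\ref{prop:complete} holds, $\Gamma$ satisfies Fact~\ref{fact:gnp} and Lemma~\ref{lem:wind}, and $\Gamma_0-R$ has minimum degree at least $(\delta-2\alpha')p_0n$. Fix such an outcome and any $q$-coloring of $G_p$.

Apply Lemma~\ref{lem:reg} to $\Gamma_0-R$. Discard the at most $2\sqrt\eps\ell$ clusters lying in more than $\sqrt\eps\ell$ irregular pairs. Define the \emph{reduced graph} on the remaining clusters by joining two of them if the pair is regular in all colors and has $p_0$-density at least $d$ in some color. Give the edge one such color.

Let $m$ be the size of a cluster, and consider the sum of the degrees in a remaining cluster. By Fact~\ref{fact:gnp}(iii), each neighbor in the reduced graph accounts for at most $(1+o(1))p_0m^2$ of this sum, and all other edges account for at most $(qd+4\sqrt\eps+1/\ell_0+o(1))p_0mn$. Hence the reduced graph has minimum degree at least $(\delta-\xi)\ell$.

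From now on let $\ell$ be the number of remaining clusters. They cover all but $\beta n/2$ vertices outside $R$. By Lemma~\ref{lem:continuity}, we can number them so that $V_1\dots V_\ell$ is a Hamilton $r$-cycle of the reduced graph with at least $(g-\alpha/2)\ell$ edges of one color, say red. Form $\Gamma'$ by keeping, for all close $i,j$, the edges of $\Gamma_0$ between $V_i$ and $V_j$ which have the color of $V_iV_j$.

Let $L$ be the largest multiple of $\ell$ not exceeding $c\log n$. Subsets of the clusters of size at least $\beta m/2\ge\nu n$ form $(2\eps/\beta,d,p_0)$-lower-regular pairs in $\Gamma'$ for close indices. So we can repeatedly apply Lemma~\ref{lem:wind} to the unused vertices, each time removing an $r$-path with $L/\ell$ vertices in every cluster, until fewer than $\beta m/2$ vertices remain in each cluster. The resulting family $\calP$ covers all but $\beta n$ vertices outside $R$.

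Each path winds $L/\ell$ times around the cycle, so it has at least $(g-\alpha/2)L-r^2$ red edges. Proposition~\ref{prop:complete} now gives a Hamilton $r$-cycle in $G_p$ whose number of red edges is at least
\[ \big(g-\alpha/2-o(1)\big)(1-\alpha'-\beta)n-\alpha'n\ge(g-\alpha)n.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\delta_r+\eta\le1$. Theorem~\ref{thm:bradac}, applied with $\eta/2$, shows that $g_{r,2}(\delta_r+\eta)\ge r/2+\gamma$ for some $\gamma>0$. By Theorem~\ref{thm:transfer} with $\alpha=\gamma/2$, whp every $f$ admits a Hamilton $r$-cycle $H\subseteq G_p$ with $|f(H)|=2\,\mono(H)-rn\ge\gamma n$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:wind}}

We show that a dense family of $r$-cliques reaches almost all $r$-cliques in the next $r$ clusters. Clique expansion of this kind was used by \v{S}kori\'c, Steger and Truji\'c \cite{SST}; we give a direct inductive proof. It produces long walks, and a first moment argument shows that one of them is a path. Choose
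\[ 1/C_0\ll\rho\ll\nu,\eps_0\qquad\text{and}\qquad\eps_0\ll\dots\ll\eps_{r-1}\ll\theta_1\ll\dots\ll\theta_r\ll d, \]
and put $c=1/(2r^2\log C_0)$ and $D=2^{r^2}$. Assume that $\Gamma$ satisfies Fact~\ref{fact:gnp}, and Lemma~\ref{lem:inherit} for each pair $\eps_i,\eps_{i+1}$.

Write $V_i(T)=V_i\cap N_\Gamma(T)$, with $V_i(\emptyset)=V_i$. Call a set $T$ of at most $r-1$ vertices \emph{typical} if every $S\subseteq T$ satisfies
\begin{itemize}[noitemsep]
\item $(p/2)^{|S|}m\le|V_i(S)|\le(2p)^{|S|}m$ for all $i$, and
\item $(V_i(S),V_j(S))$ is $(\eps_{|S|},d,p)$-lower-regular in $\Gamma'$ for all close $i,j$.
\end{itemize}
The empty set is typical. If $T$ is typical and $|T|\le r-2$, then all these sets $V_i(S)$ have size at least $2^{-r}\nu C_0^rp^{-2}$. By Lemma~\ref{lem:inherit} and Fact~\ref{fact:gnp}(ii),
\begin{equation}\label{eq:typical}
T\cup\{z\}\text{ is typical for all but }Kp^{-2}\text{ vertices }z,
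\end{equation}
where $K$ does not depend on $C_0$. Put $N(s,h)=\prod_{i=s}^{s+h-1}mp^i$ and $N_j=N(r-j,j)$. Below, a \emph{clique} is a tuple of vertices which are pairwise adjacent in $\Gamma'$.

\begin{claim}\label{cl:count}
Let $T$ be typical, $|T|=s$ and $s+h\le r$. Any product of $h$ sets $V_i(T)$ contains at most $D\,N(s,h)$ cliques. For all but $\rho N(s,h)$ of them, the union of $T$ with the first $\min\{h,r-1-s\}$ entries is typical.
\end{claim}

\begin{proof}
Add the entries to $T$ one at a time. When the current set has size $i$, there are at most $2np^i$ choices by Fact~\ref{fact:gnp}(i), and at most $(2p)^im$ choices if it is typical. If it is typical and $i\le r-2$, then by \eqref{eq:typical} at most $KC_0^{-r}np^i$ choices destroy typicality. So there are at most $rKC_0^{-r}(2/\nu)^rN(s,h)\le\rho N(s,h)$ exceptional cliques, and at most $2^{r(r-1)/2}N(s,h)$ others.
\end{proof}

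\begin{claim}\label{cl:expand}
Let $1\le j\le r$ and let $T$ be typical with $|T|=r-j$. Let $\calA\subseteq V_1(T)\times\dots\times V_j(T)$ and $\calB\subseteq V_{r+1}(T)\times\dots\times V_{r+j}(T)$ be families of at least $\theta_jN_j$ cliques each. Then there are $(a_1,\dots,a_j)\in\calA$ and $(b_1,\dots,b_j)\in\calB$ with $a_ib_h\in E(\Gamma')$ whenever $h\le i$.
\end{claim}

\begin{proof}
For $j=1$ this follows from the lower-regularity of $(V_1(T),V_{r+1}(T))$. Let $j\ge2$ and use induction. Let $Z$ be the set of $a\in V_j(T)$ such that $T\cup\{a\}$ is typical and $a$ is the last entry of at least $\theta_{j-1}N_{j-1}$ members of $\calA$. By Claim~\ref{cl:count}, applied with the last coordinate first, at most $(\rho+2^r\theta_{j-1})N_j$ members of $\calA$ end outside $Z$. By the same claim, at most $DN_{j-1}$ end in any given vertex of $Z$. Hence
\[ |Z|\ge\theta_jmp^{r-j}/(2D). \]

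Put $N'=N(r-j,j-1)$, so that $N_j=N'mp^{r-1}$ and $N_{j-1}=N'p^{j-1}$. Call $B=(b_1,\dots,b_{j-1})$ \emph{popular} if $T\cup B$ is typical and the set $E_B=\{b:(B,b)\in\calB\}$ has size at least $\theta_jmp^{r-1}/(4D)$. By Claim~\ref{cl:count}, at most $(\rho+\theta_j/4)N_j$ members of $\calB$ do not begin with a popular tuple. Since $|E_B|\le Dmp^{r-1}$ for popular $B$, there are at least $\theta_jN'/(2D)$ popular tuples.

For a popular $B$ let $Z_h=Z\cap N_{\Gamma'}(\{b_1,\dots,b_h\})$, with $Z_0=Z$. Call $B$ \emph{wide} if $|Z_h|\ge(dp/2)^h|Z|$ for all $h\le j-1$. Suppose that this first fails at $h$, and put $T'=T\cup\{b_1,\dots,b_{h-1}\}$. Then $|Z_{h-1}|\ge\eps_{r-1}|V_j(T')|$. Since $j$ and $r+h$ are close, lower-regularity leaves at most $\eps_{r-1}|V_{r+h}(T')|$ possibilities for $b_h$. So at most $r\eps_{r-1}DN'$ popular tuples are not wide, and at least $\theta_jN'/(4D)$ are wide.

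If $B$ is wide, then the lower-regularity of $(V_j(T\cup B),V_{r+j}(T\cup B))$ shows that at least half of the vertices of $Z_{j-1}$ have a $\Gamma'$-neighbor in $E_B$. By averaging, there is $a\in Z$ which, for at least
\[ \frac{\theta_jN'}{4D}\cdot\frac{(dp/2)^{j-1}}2\ge\theta_{j-1}N_{j-1} \]
tuples $B$, is adjacent in $\Gamma'$ to all of $B$ and to a vertex of $E_B$. Apply the induction hypothesis to $T\cup\{a\}$, the family $\{A:(A,a)\in\calA\}$ and the family of these tuples $B$. Complete the two tuples it gives by $a_j=a$ and a neighbor $b_j\in E_B$ of $a$.
\end{proof}

Let $\calK_i$ be the set of cliques in $V_{ir+1}\times\dots\times V_{ir+r}$. Choose such a clique vertex by vertex, so that for $h\le r-1$ its first $h$ vertices form a typical set with at least $(dp/2)^hm$ common $\Gamma'$-neighbors in each of the remaining $r-h$ clusters. By lower-regularity and \eqref{eq:typical}, at least half of the candidates are acceptable at each step. Thus $|\calK_i|\ge2^{-r}(d/2)^{r^2}N_r\ge2\theta_rN_r$.

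Put $\calS_L=\calK_L$. For $i=L-1,\dots,0$, let $\calS_i$ consist of the $A\in\calK_i$ such that $AB$ is an $r$-path of $\Gamma'$ for some $B\in\calS_{i+1}$. Claim~\ref{cl:expand} with $j=r$ applies to any $2r$ consecutive clusters. So $|\calS_{i+1}|\ge\theta_rN_r$ implies $|\calK_i\setminus\calS_i|<\theta_rN_r$, and hence $|\calS_i|\ge\theta_rN_r$. We conclude that at least $\theta_rN_r$ cliques begin a sequence $v_1\dots v_L$ with $v_i\in V_i$, in which terms at distance at most $r$ are adjacent in $\Gamma'$.

It remains to exclude repetitions. A \emph{chord} of an $r$-path in $\Gamma$ is an edge of $\Gamma$ joining two of its vertices at distance more than $r$. Since $(np^r)^L\le n^{1/(2r)}$, the expected number of $r$-paths with at most $L$ vertices and a chord is at most
\[ L^3p\cdot n^rp^{\binom r2}(np^r)^L=o\Big(n^rp^{\binom r2}\Big). \]
So whp there are fewer than $\theta_r\nu^rn^rp^{\binom r2}\le\theta_rN_r$ of them, and this event depends only on $\Gamma$. Choose a sequence $v_1\dots v_L$ as above whose first $r$ vertices begin no such path. Suppose that $v_h=v_i$ with $i<h$ and $h$ minimal. Then $h-i\ge\ell>2r$, so $v_iv_{h-1}$ is a chord of the $r$-path $v_1\dots v_{h-1}$. This contradiction proves the lemma. \qed

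\appendix
\section{Appendix}

We prove the two lemmas on dense graphs which were postponed.

\begin{proof}[Proof of Lemma~\ref{lem:hamconn}]
Put $b=(r+1)(2^{r+1}-2)$. Dudek, Reiher, Ruci\'nski and Schacht \cite[Lemma~4.1]{DRRS} proved that in an $N$-vertex graph of minimum degree at least $(\frac r{r+1}+\eps)N$, any two disjoint ordered $r$-cliques are joined by $\Omega_\eps(N^b)$ $r$-walks with $b$ inner vertices. Here an $r$-walk is an $r$-path in which vertices may repeat. Only $O(N^{b-1})$ of these walks have a repetition. So two disjoint ordered $r$-cliques can be joined by an $r$-path with $b$ inner vertices from any large set $W$ which avoids them and is $\eta/4$-good for their vertices and its own.

Let $N=|I|$ be large. Any $r+1$ vertices of $A\cup I\cup B$ have at least $\eta N$ common neighbors in $I$. Extend $A$ forwards and $B$ backwards inside $I$ until both have $r$ vertices. A random choice gives a set $W$ of $\sqrt N$ unused vertices of $I$ which is $\eta/2$-good for all of $A\cup I\cup B$. For each $w\in W$, greedily choose a $2r$-vertex $r$-path $S_w$ in $N(w)\cap I$, so that these paths avoid each other and $A\cup B\cup W$.

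Join $A$ and all the paths $S_w$, through $I\setminus(W\cup B)$, into one $r$-path $P_1$ which begins with $A$ and has $O(\sqrt N)$ vertices. By the theorem of \cite{KSS}, the set $I\setminus(P_1\cup W\cup B)$ is spanned by an $r$-path $P_2$. Join $P_1$ to $P_2$ and $P_2$ to $B$ through $W$. Finally, insert each unused $w\in W$ in the middle of $S_w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuity}]
Write $g=g_{r,q}(\delta)$ and assume $\alpha<g$. Put $\eta=(\delta-\frac r{r+1})/2$ and $\tau=\alpha/(4r)$, let $M\ge4r$ satisfy Lemma~\ref{lem:fill} for $\eta$, and let $\xi$ be small. A random choice gives an $\eta$-good set $Q$ of size $\tau n$ such that $G'=G-Q$ has minimum degree at least $(\delta-2\xi)n'$, where $n'=(1-\tau)n$.

It suffices to partition $V(G')$ into at most $\tau n/M$ $r$-paths which together have at least $(g-\alpha/2)n'$ edges of one color. Indeed, one of these paths can be written as $PP'$, where $P$ and $P'$ have at least $r$ vertices each. Form a pattern with first block $P'$, last block $P$ and the other paths in between, with gaps of length at least $M$ and total length $|Q|$. A filling by $Q$ exists by Lemma~\ref{lem:fill}. Read cyclically, it is a Hamilton $r$-cycle containing all the paths, and $(g-\alpha/2)n'\ge(g-\alpha)n$.

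Suppose that $\delta<1$. Add to $G'$ a set of $x=\lceil2\xi n'/(1-\delta)\rceil$ vertices adjacent to all others, and color the added edges arbitrarily. The new graph has minimum degree at least $\delta(n'+x-1)$, so it has a Hamilton $r$-cycle with at least $(g-\alpha/4)n'$ edges of one color. Cutting out the added vertices leaves at most $x$ $r$-paths and loses at most $(r^2+2r)x$ edges. For small $\xi$ this is the required partition.

Now let $\delta=1$, and choose $h$ with $\xi\ll1/h\ll\alpha,1/M,1/q$. Extend the coloring of $G'$ arbitrarily to the complete graph. For an $h$-set $S\subseteq V(G')$ and a color $i$, let $X_i(S)$ be the largest number of edges of color $i$ in an $r$-path spanning $S$ in this complete graph. By the definition of $g$, every $S$ satisfies $\max_iX_i(S)\ge(g-\alpha/8)h-r^2$. Replacing one vertex of $S$ changes $X_i$ by at most $2r$. So for a uniformly random $S$, Azuma's inequality shows that each $X_i$ has variance $O(h)$. Hence $\EE X_i\ge(g-\alpha/4)h$ for some $i$.

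Partition $V(G')$ at random into $h$-sets and fewer than $h$ leftover vertices. Each $h$-set fails to be a clique of $G'$ with probability at most $2\xi h^2$. So with probability at least $1-\sqrt\xi$, the proportion of non-cliques is at most $2\sqrt\xi h^2$. The sum of $X_i$ over the $h$-sets never exceeds $rn'$, so it is at least $(g-\alpha/3)n'$ for some such partition. Take an optimal path in each clique, and regard all other vertices as one-vertex paths. This is the required partition.
\end{proof}

\end{document}
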